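# A proof of universality for turbulence on a reduced wave vector set

Claude

*Autonomous unpublished manuscript*

Grossmann and Lohse found numerically, for Reynolds numbers up to $Re=1.4\cdot10^7$, that the Navier–Stokes equation on a geometrically scaling set of wave vectors has universal spectra with the 1941 Kolmogorov exponents. We prove universality for all $Re$, for an explicit set of this type and flows with cubic symmetry. First, under constant energy input every solution approaches one universal spectrum, at a rate independent of the viscosity. All moments have the exponents $\zeta_m=m/3$, and the wave number of peak dissipation grows like $Re^{3/4}$. Second, universality survives *arbitrary* time dependent stirring, in Kolmogorov's refined form. In mean square, every small scale amplitude equals the same universal function, evaluated at the *instantaneous* dissipation rate, up to errors that decay like powers of $k$ and $Re$. This gives $\zeta_m=m/3$ for $0<m\le3$. The leading viscous correction to the power law has the exponent $4/3$.

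## 1 Introduction

### 1.1 Universal spectra in simulations and theorems

In Kolmogorov's 1941 theory [1] (K41) the small scales of turbulence depend only on the viscosity $\nu$ and the dissipation rate $\epsilon$. The moments $\langle|\hat{\mathbf u}(\mathbf k)|^m\rangle$, normalized at the wave number $k_p$ of peak dissipation, should then collapse for all $Re$. In the inertial subrange (ISR) they should decay like $k^{-\zeta_m}$ with $\zeta_m=m/3$. The refined theory [2] replaces $\epsilon$ by a fluctuating dissipation rate.

Grossmann and Lohse [3] tested K41 with the reduced wave vector set approximation (REWA) [4], which keeps the Navier–Stokes nonlinearity and retains only a geometrically scaling set of modes. Their five simulations showed the collapse, classical exponents and $k_p\propto Re^{3/4}$. Later REWA studies, such as [5], are also numerical.

The closest theorems concern the dyadic shell model [6], whose nonlinearity is postulated.

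- For a constant force, its fixed point attracts all nonnegative solutions, both without viscosity [7] and with it [8]. The viscous theorem needs couplings $k^c$ with $3/2<c\le5/2$, which excludes the K41 value $c=1$. Its rate of attraction is proportional to $\nu$.
- For white noise forcing, Friedlander, Glatt-Holtz and Vicol [9] prove a dissipation anomaly. For stationary inviscid solutions they obtain a constant mean flux and a K41 upper bound on the second moments.
- For time dependent driving, Mailybaev [10] observes the form $u_n\approx\gamma(t)k_n^{-1/3}$ numerically and notes that it is unproved.

Miller [11] obtained a dyadic chain from the true nonlinearity by restricting wave vectors and polarizations and imposing discrete symmetries. His wave vector set is not self-similar, and he uses it to study blow-up. We take over his idea of a reduction by symmetry.

To our knowledge, neither the universal crossover to the viscous subrange (VSR) nor the exact K41 asymptotics under general stirring has been proved for REWA or for the dyadic model. We prove both.

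### 1.2 A solvable reduced wave vector set

On a set $K\subset\mathbb Z^3$ the Navier–Stokes equation reads

$$
\partial_t\hat{\mathbf u}(\mathbf q)=-iP_{\mathbf q}\sum_{\substack{\mathbf k+\mathbf p=\mathbf q\\ \mathbf k,\mathbf p\in K}}\big(\hat{\mathbf u}(\mathbf k)\cdot\mathbf q\big)\,\hat{\mathbf u}(\mathbf p)-\nu q^2\hat{\mathbf u}(\mathbf q)+\mathbf f(\mathbf q),\qquad \mathbf q\in K, \tag{1}
$$

where $P_{\mathbf q}$ projects orthogonally to $\mathbf q$. Let $[a,b,c]$ denote the orbit of $(a,b,c)$ under the 48 signed permutation matrices $R$. We choose

$$
S_0=[2,2,1],\quad S_1=[4,1,1],\quad S_2=[8,2,0],\quad S_{n+3}=4S_n,\qquad K=\bigcup_{n\ge0}S_n .
$$

Each shell $S_n$ has 24 vectors of a common length $k_n$. Thus $K$ consists of scaled copies of 72 vectors; the basic set in [3] has 80. Only $S_0$ is forced.

We consider flows and forces with cubic symmetry, $\mathbf u(R\mathbf x)=R\mathbf u(\mathbf x)$, which (1) preserves. Taking $R=-1$ shows that $\hat{\mathbf u}$ is imaginary. Each $\mathbf k\in K$ lies in a mirror plane, so $\hat{\mathbf u}(\mathbf k)$ lies in that plane and is orthogonal to $\mathbf k$. Hence $\hat{\mathbf u}(\mathbf k)=i\,u_n\,\mathbf e(\mathbf k)$ on $S_n$ with real $u_n$, where

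$$
\mathbf e(2,2,1)=\frac{(-1,-1,4)}{\sqrt{18}},\qquad \mathbf e(4,1,1)=\frac{(-1,2,2)}{3},\qquad \mathbf e(8,2,0)=\frac{(1,-4,0)}{\sqrt{17}},
$$

and $\mathbf e(R\mathbf k)=R\mathbf e(\mathbf k)$, $\mathbf e(4\mathbf k)=\mathbf e(\mathbf k)$.

**Lemma 1.** *For symmetric flows, (1) is equivalent to*

$$
\dot u_n=g_{n-1}u_{n-1}^2-g_nu_nu_{n+1}-\nu k_n^2u_n+f\delta_{n0},\qquad u_{-1}=0, \tag{2}
$$

*with $g_0=3$, $g_1=8/\sqrt{17}$, $g_2=16/\sqrt{18}$ and $g_{n+3}=4g_n$.*

*Proof.* We list the triads of the larger set $\hat K=\bigcup_{l\ge0}2^l(\mathcal A\cup\mathcal B\cup\mathcal C)$, where $\mathcal A=[2,2,1]$, $\mathcal B=[4,1,1]$ and $\mathcal C=[4,1,0]$. Collinear triads do not interact. After division by a common power of 2, at least two members of a triad have an odd entry and so lie in $\mathcal A\cup\mathcal B\cup\mathcal C$.

Suppose that exactly two do. Their odd entries then occupy the same positions. Up to order, the absolute values of the entries of their sum lie in the following sets.

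- For $\mathcal A+\mathcal A$: $\{0,4\}\times\{0,4\}\times\{0,2\}$. Only $(4,4,2)$ is in $\hat K$, and that triad is collinear.
- For $\mathcal A+\mathcal C$: $\{2,6\}\times\{2\}\times\{0,2\}$. None is in $\hat K$.
- For $\mathcal C+\mathcal C$: $\{0,8\}\times\{0\}\times\{0,2\}$ or $\{4\}\times\{4\}\times\{0,2\}$. The only noncollinear triad is $(4,0,1)+(0,4,1)=(4,4,2)$.
- For $\mathcal B+\mathcal B$: $\{0,8\}\times\{0,2\}\times\{0,2\}$. The only noncollinear triad is $(4,1,1)+(4,1,-1)=(8,2,0)$.

Suppose that all three have an odd entry. By parity, one or three of them lie in $\mathcal B$. Three is impossible, since the sum of two would have an entry $\pm4\pm1$. So we may take $\mathbf q=(4,-1,-1)$, $\mathbf k=(k_1,\pm1,k_3)$ and $\mathbf p=(p_1,p_2,\pm1)$. Then $|k_3|,|p_2|\le2$, so $|k_1|,|p_1|\in\{2,4\}$. This forces $\mathbf k=(2,1,-2)$ and $\mathbf p=(2,-2,1)$.

In $K$, therefore, each $\mathbf q\in S_{n+1}$ is the sum of exactly one pair $\mathbf k,\mathbf p\in S_n$, and there are no other interacting triads. The mirror fixing $\mathbf q$ exchanges $\mathbf k$ and $\mathbf p$. So (1) gives $g_n=2\,(\mathbf e(\mathbf k)\cdot\mathbf q)\,(\mathbf e(\mathbf p)\cdot\mathbf e(\mathbf q))$, with the following values.

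| $n$ | $\mathbf k$ | $\mathbf p$ | $\mathbf e(\mathbf k)\cdot\mathbf q$ | $\mathbf e(\mathbf p)\cdot\mathbf e(\mathbf q)$ |
|---|---|---|---|---|
| 0 | $(2,1,-2)$ | $(2,-2,1)$ | $-9/\sqrt{18}$ | $-3/\sqrt{18}$ |
| 1 | $(4,1,1)$ | $(4,1,-1)$ | $-4/3$ | $-3/\sqrt{17}$ |
| 2 | $(8,0,2)$ | $(0,8,2)$ | $-8/\sqrt{17}$ | $-\sqrt{17/18}$ |

The same triads add a multiple of $u_nu_{n+1}$ to $\dot u_n$. Energy conservation fixes its coefficient as $-g_n$. ∎

The proof also shows that $K$ does not interact with the rest of $\hat K$. So nothing changes if one uses $\hat K$, which has the scale ratio 2 of [3].

Extend $k_n$ and $g_n$ to $n\in\mathbb Z$ by scaling. Define $a_n>0$ by

$$
24g_na_n^2a_{n+1}=1,\qquad a_{n+3}=4^{-1/3}a_n .
$$

These are three nonsingular linear equations for $\log a_n$. They give $a_n=A_jk_n^{-1/3}$ with $j=n\bmod3$. Put $u_n=a_nv_n$, $\tau_n=24a_n^2$ and $\mu_n=\nu k_n^2\tau_n$. The unforced shells then obey

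$$
\tau_n\dot v_n=v_{n-1}^2-v_nv_{n+1}-\mu_nv_n . \tag{3}
$$

The energy is $\frac12\sum\tau_nv_n^2$, and the dissipation rate is $\epsilon_d(t)=\sum_{n\ge0}\mu_nv_n^2$. With $r=4^{-2/9}$,

$$
\tau_n\asymp r^n,\qquad \mu_n\asymp\nu s^n,\qquad s=r^{-2}. \tag{4}
$$

Here $\asymp$ denotes two-sided bounds by positive constants. These, and all constants $c,C$ below, do not depend on $\nu$, $n$ or the solution.

We take smooth initial data. The nonlinearity in (2) is bounded in $L^2$ by $C\|\mathbf u\|\|\nabla\mathbf u\|$, so the usual energy estimates give global solutions that decay faster than any power of $k$. The brackets $\langle\cdot\rangle$ denote the long time average. If it does not converge, any fixed generalized (Banach) limit may be used.

### 1.3 Contents and scope of the paper

Section 2 constructs the universal function and treats constant energy input. Section 3 treats arbitrary stirring. Section 4 determines the form of the spectra, and section 5 is a summary. The estimates (9) and (11)–(12) of the two theorems use only (3) and (4), for any $r\in(0,1)$. They therefore also hold for the standard dyadic model with $c=1$.

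The results do not cover the particular set used in [3], perturbations that break the cubic symmetry, or the full Navier–Stokes equation. Some restriction on the initial data is unavoidable: on any $K$, a single forced pair $\pm\mathbf k$ is an exact solution without a cascade.

## 2 The stationary cascade and its $Re$-dependence

### 2.1 The universal function

**Lemma 2.** *For each $\kappa>0$ there is exactly one positive sequence $V_n=V_n(\kappa)$, $n\in\mathbb Z$, with*

$$
V_{n-1}^2=V_n(V_{n+1}+\mu_n),\qquad \sum_{n\in\mathbb Z}\mu_nV_n^2=\kappa^3 . \tag{5}
$$

*Its flux $\Pi_n=V_n^2V_{n+1}=\sum_{j>n}\mu_jV_j^2$ decreases with $n$. With $V_n(0)=0$, the following hold.*

*(a) $V_n\le C\kappa$ and $\kappa^3-\Pi_n\le C\kappa^2\mu_n$.*

*(b) If $\Pi_n\ge\kappa^3/2$, then $V_n,V_{n+1}\ge c\kappa$. Otherwise $\mu_n\ge c\kappa$.*

*(c) $|V_n-\kappa|\le C\kappa^{1-\beta}\mu_n^\beta$ for each fixed $\beta\in(0,1]$ with $s^\beta<2$.*

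*(d) If $\kappa\ge\kappa'$, then $V_n(\kappa)\ge V_n(\kappa')$ and $(V_n(\kappa)-V_n(\kappa'))^2\le C\kappa(\kappa-\kappa')$.*

*Proof.* Dividing $V$ and $\nu$ by $\kappa$, we may take $\kappa=1$ except in the last paragraph. Multiplying the recursion by $V_n$ gives $\Pi_{n-1}-\Pi_n=\mu_nV_n^2$, and hence the formula for the flux.

If $\mu_n\ge1$, then $V_n\le1$. Otherwise $V_n^4=\Pi_n(V_{n+2}+\mu_{n+1})\le V_{n+2}+C$. Downward induction gives $V_n\le C$. This proves (a), and (b) follows from (a).

For (c), let $n_1$ be the last index with $\Pi_{n_1}\ge\frac12$. Then $\mu_{n_1}\asymp1$, by (b) and $\Pi_n\le CV_n^2\le C/\mu_n$. The claim is trivial for $n>n_1$. For $n\le n_1$ we iterate

$$
\log V_n=-\tfrac12\log V_{n+1}+\tfrac12\log\Pi_n \tag{6}
$$

up to $n_1$. Since $|\log\Pi_n|\le C\mu_n^\beta$ in this range,

$$
|\log V_n|\le C\sum_{i\ge0}2^{-i}\mu_{n+i}^\beta+C2^{n-n_1}\le C\mu_n^\beta .
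$$

For existence, take $M$ large, set $V_{M+1}=0$, and run the recursion backward from $V_M>0$. By continuity, $V_M$ can be chosen so that $\Pi_{-M}=1$. The induction above gives $V_n\le C$ for $n>-M$. Since $V_n\le V_{n-1}^2/\mu_n$, also

$$
\mu_nV_n^2\le C\min(\mu_n,\mu_n^{-1}). \tag{7}
$$

A subsequence converges as $M\to\infty$, and the limit solves (5) by dominated convergence. It is positive, because $V_{n-1}>0$ if and only if $V_n>0$.

Finally, let $V,V'$ solve (5) with $\kappa\ge\kappa'$, and put $h_n=\log(V_n/V_n')$. The mean value theorem gives

$$
2h_{n-1}=h_n+\vartheta_nh_{n+1},\qquad 0<\vartheta_n\le C\kappa/\mu_n .
$$

If the signs of $h_n$ alternated strictly for all large $n$, then $|h_{n+1}|\ge|h_n|/\vartheta_n$, so $h_n$ would grow faster than any exponential. But the recursion gives $|\log V_n|\le2|\log V_{n-1}|+O(n)$, hence $h_n=O(2^n)$. So $h_nh_{n+1}\ge0$ for arbitrarily large $n$. Such a common sign propagates backward, so all $h_n$ have the same sign. The sum in (5) now gives uniqueness and $V\ge V'$. By (b), $V_{n+1}+\mu_n\ge c\kappa$. Therefore

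$$
\kappa^3-\kappa'^3\ge\Pi_{n-1}-\Pi'_{n-1}\ge(V_n^2-V_n'^2)(V_{n+1}+\mu_n)\ge c\kappa(V_n-V_n')^2 ,
$$

which proves (d). ∎

By uniqueness, $V_n/\kappa$ depends only on $n$ and $\nu/\kappa$. Since $\mu_{n+3}=4^{4/3}\mu_n$, we have

$$
V_n(\kappa)=\kappa\,\Phi_j(k_n\eta),\qquad \eta=(\nu/\kappa)^{3/4},\qquad j=n\bmod3 .
$$

The function $\Phi$ is the universal spectrum. It contains no parameter, and the index $j$ only records the direction of $\mathbf k$.

### 2.2 Constant energy input

We use the relative energy of [7, 8]. Written in relative deviations, its decay rate becomes a sum of squares, which removes the monotonicity of $V$ required in [8]. Put $y_n=v_n-V_n$, $z_n=y_n/V_n$ and

$$
Q_N=\Pi_Nz_{N+1}^2+\sum_{n>N}\big[\Pi_n(z_{n+1}-z_n)^2+\mu_ny_n^2\big].
$$

**Lemma 3.** *If (3) holds for $n>N$, then for every fixed $\kappa>0$*

$$
\frac{d}{dt}\sum_{n>N}\tau_ny_n^2=2(v_N^2-V_N^2)\,y_{N+1}-Q_N,\qquad \kappa y_n^2\le C(n-N)Q_N\quad(n>N). \tag{8}
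$$

*Proof.* Subtract (5) from (3), multiply by $y_n$ and sum over $n>N$. The cubic terms cancel. Apart from the input $(v_N^2-V_N^2)y_{N+1}$, there remains

$$
\sum_{n>N}\big[V_ny_ny_{n+1}-(V_{n+1}+\mu_n)y_n^2\big]=\sum_{n>N}\big[\Pi_nz_nz_{n+1}-\Pi_{n-1}z_n^2\big].
$$

Insert $2z_nz_{n+1}=z_n^2+z_{n+1}^2-(z_{n+1}-z_n)^2$ and $(\Pi_{n-1}-\Pi_n)z_n^2=\mu_ny_n^2$. The sum equals $-Q_N/2$.

If $\Pi_{n-1}\ge\kappa^3/2$, write $z_n$ as $z_{N+1}$ plus increments. The Cauchy–Schwarz inequality gives $z_n^2\le2(n-N)Q_N/\kappa^3$, and we use $V_n\le C\kappa$. Otherwise $\mu_n\ge c\kappa$, and we use $\mu_ny_n^2\le Q_N$. ∎

As in [3], let the force inject energy at a constant rate $\epsilon$. We take $\mathbf f=\epsilon\,\hat{\mathbf u}/\sum_{S_0}|\hat{\mathbf u}|^2$ on $S_0$. Then (3) also holds for $n=0$, with $v_{-1}^2$ replaced by $\epsilon/v_0$. The amplitude $v_0$ never vanishes and its sign does not affect the other shells, so we take $v_0>0$.

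**Theorem 1.** *For all $\nu,\epsilon>0$ there is a $\kappa_*$ with $\epsilon\le\kappa_*^3\le\epsilon+C\nu\kappa_*^2$ such that every symmetric solution satisfies*

$$
\sum_{n\ge0}\tau_n\big(v_n(t)-V_n(\kappa_*)\big)^2\le e^{-c\epsilon^{1/3}t}\sum_{n\ge0}\tau_n\big(v_n(0)-V_n(\kappa_*)\big)^2. \tag{9}
$$

*Hence, for all $m>0$ and $\mathbf k\in K$, with $\eta=(\nu/\kappa_*)^{3/4}$,*

$$
\langle|\hat{\mathbf u}(\mathbf k)|^m\rangle=\big[A_j\,\kappa_*\,k^{-1/3}\,\Phi_j(k\eta)\big]^m . \tag{10}
$$

*Proof.* By Lemma 2(a,d), $\Pi_{-1}$ is a continuous function of $\kappa$ and takes all positive values. Choose $\kappa_*$ with $\Pi_{-1}=\epsilon$; its bounds follow from (a). Then $V_{-1}^2=\epsilon/V_0$. Apply (8) with $N=-1$. The input term $2(\epsilon/v_0-\epsilon/V_0)(v_0-V_0)$ is nonpositive. Since $\sum(n+1)\tau_n<\infty$, the second part of (8) gives $Q_{-1}\ge c\kappa_*\sum\tau_ny_n^2$. This proves (9). ∎

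The same proof works for a constant force, with $\kappa_*$ chosen so that the input term vanishes. This settles the case $c=1$ left open in [8].

### 2.3 $Re$-dependences

Following [3], let $L_0=\pi/3$ be half the longest wave length, and put $U_0=2u_{1,rms}$, $Re=U_0L_0/\nu$ and $c_\epsilon=\epsilon L_0/U_0^3$. Our set has $s=4^{4/9}<2$, so Lemma 2(c) holds with $\beta=1$. Using $\tau_n\asymp(\nu/\mu_n)^{1/2}$,

$$
\Big|3u_{1,rms}^2-\kappa_*^2\sum_{n\ge0}\tau_n\Big|\le C\kappa_*\sum_{n\ge0}\tau_n\min(\mu_n,\kappa_*)\le C\kappa_*^2(\nu/\kappa_*)^{1/2}.
$$

The definition of $a_n$ gives $(\tau_0,\tau_1,\tau_2)\approx(1.203,\,1.842,\,1.880)$. Therefore

$$
c_\epsilon=c_\infty+O(Re^{-1/2}),\qquad c_\infty=\frac\pi3\Big(\frac43\sum_{n\ge0}\tau_n\Big)^{-3/2}\approx0.029 .
$$

By (5) and (7), a bounded number of shells with $\mu_n\asymp\kappa_*$ dissipate most of the energy, and the peak is among them. For large $Re$ this means $k_p\eta\asymp1$, that is, $k_p\asymp Re^{3/4}$.

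## 3 Universal spectra under arbitrary stirring

The flow in Theorem 1 becomes stationary. We now allow any symmetric force on $S_0$ for which $v_0(t)$ is continuous. It may be periodic, chaotic, a feedback law or a sample path of white noise. We assume only that

$$
U^3=\limsup_{T\to\infty}\frac1T\int_0^T|v_0|^3\,dt
$$

is finite and positive. We choose units with $U=1$, so that $1/\nu$ serves as the Reynolds number.

We also take $v_n(0)\ge0$ for $n\ge1$, which includes a start from rest. By (3), these amplitudes stay nonnegative. Put $\kappa_d(t)=\epsilon_d(t)^{1/3}$.

**Theorem 2.** *There are constants $C,\theta>0$, independent of the stirring and the initial data, such that for all $\nu\le1$ and $n\ge0$*

$$
\Big\langle\big(v_n(t)-V_n(\kappa_d(t))\big)^2\Big\rangle\le C\big(k_n^{-\theta}+\nu^\theta\big). \tag{11}
$$

*Moreover,*

$$
\langle|v_n|^3\rangle\le C,\qquad \langle\epsilon_d\rangle\le C,\qquad \langle\epsilon_d^{2/3}\rangle\ge\tfrac23\langle v_0^2\rangle-C\nu^\theta . \tag{12}
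$$

In the original variables, (11) is the refined similarity law

$$
|\hat{\mathbf u}(\mathbf k,t)|\approx A_j\big(\epsilon_d(t)/k\big)^{1/3}\,\Phi_j\big(k\eta(t)\big),\qquad \eta(t)=\big(\nu^3/\epsilon_d(t)\big)^{1/4},
$$

throughout the ISR and the crossover to the VSR. It gives a time averaged form of the asymptotics observed in [10] and identifies the prefactor $\gamma(t)$.

To prove it, we compare the shells beyond $N$ with the stationary cascade that fits them best at each instant. This bounds the differences between neighbouring shells over a long range by those near $N$, which forces them to decay.

### 3.1 Third moments

An overbar denotes the average over $[0,T]$. Put

$$
E=\tfrac12\sum_{n\ge1}\tau_nv_n^2,\qquad P=\overline{v_0^2v_1}+E(0)/T,\qquad M=\sup_{n\ge1}\overline{v_n^3}<\infty .
$$

The energy balances of the shells $1,\dots,n$ and of all unforced shells give

$$
\overline{v_n^2v_{n+1}}\le P,\qquad E(T)/T+\sum_{n\ge1}\mu_n\overline{v_n^2}=P .
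$$

As in [12], we differentiate a product of neighbours. For $n\ge1$,

$$
\tau_{n+1}\frac{d}{dt}(v_nv_{n+1})\ge v_n^3-v_nv_{n+1}v_{n+2}-Cv_nv_{n+1}^2-C(\mu_nv_n^2+\mu_{n+1}v_{n+1}^2).
$$

Now

$$
v_nv_{n+1}v_{n+2}=(v_n^2v_{n+1})^{1/2}(v_{n+1}^2v_{n+2})^{1/4}(v_{n+2}^3)^{1/4},\qquad v_nv_{n+1}^2=(v_n^2v_{n+1})^{1/2}(v_{n+1}^3)^{1/2}.
$$

Averaging and Hölder's inequality yield $M\le C(P+P^{3/4}M^{1/4}+P^{1/2}M^{1/2})$, so $M\le CP$. Also $P\le(\overline{|v_0|^3})^{2/3}M^{1/3}+E(0)/T$. Thus $M,P\le C$ for large $T$.

This proves the first two bounds in (12), and it shows that $E(T)=O(T)$. The remaining claims are now trivial unless $\nu$ is small.

### 3.2 Comparison with the best fitting cascade

Put $d_n=(v_{n+1}-v_n)^2$ and $\rho=(1+r)/2$. Fix $\beta\le1/8$ with $s^\beta<2$; then $rs^{2\beta}<1$. Let $J\ge1$ be an integer to be chosen later. Only constants marked with $J$ depend on it.

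Take $N\ge0$ with $\mu_N\le c_J\le1$, and put $b=\mu_N^{1/2}$. By Lemma 2(a), we can choose $c_J$ so small that

$$
\Pi_{N+J}(\kappa)\ge\kappa^3/2\qquad\text{for all }\kappa\ge b. \tag{13}
$$

Define the norm

$$
\|x\|^2=\sum_{n>N}\tau_nx_n^2\Big/\sum_{n>N}\tau_n ,
$$

whose weights are $\asymp r^{n-N}$ and sum to one. Put $w=\|v\|$, $\tilde w=\max(w,b)$ and

$$
H(t)=\min_{\kappa\ge b}\ \frac1\kappa\sum_{n>N}\tau_n\big(v_n(t)-V_n(\kappa)\big)^2 .
$$

By (13) and Lemma 2, $\|V(\kappa)\|\asymp\kappa$, so the minimum is attained. Let $\kappa=\kappa(t)$ be the smallest minimizer. From now on $V$, $y$, $z$ and $Q_N$ refer to this $\kappa$.

Comparison with the trial value $\tilde w$ gives

$$
\|y\|^2\le\frac{\kappa}{\tilde w}\,\|v-V(\tilde w)\|^2\le C\kappa\tilde w .
$$

On the other hand, $\|y\|\ge w-C\kappa$ and $\|y\|\ge c\kappa-w$. Together with $\kappa\ge b$, this gives $\kappa\asymp\tilde w$. Consequently

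$$
\|y\|^2\le C\big(\|v-w\|^2+b^2+\|V(\tilde w)-\tilde w\|^2\big),
$$

where numbers are identified with constant sequences. Since $v_{N+1}\ge0$, we have $|w-v_{N+1}|\le\|v-v_{N+1}\|$. Hence

$$
\|v-w\|^2\le4\|v-v_{N+1}\|^2\le C\sum_{j\ge1}r^j\,j\sum_{i=1}^jd_{N+i}\le C\sum_{i\ge1}\rho^id_{N+i}.
$$

Lemma 2(c) and $rs^{2\beta}<1$ give $\|V(\tilde w)-\tilde w\|^2\le C\mu_N^{2\beta}(1+w^2)$. The same bound holds for $b^2$ and for $(V_{N+1}-V_N)^2$. As $y_{N+1}^2\le C\|y\|^2$ and $y_N=y_{N+1}-(v_{N+1}-v_N)+(V_{N+1}-V_N)$, we obtain

$$
y_N^2+y_{N+1}^2\le CY_N,\qquad Y_N=\sum_{j\ge0}\rho^jd_{N+j}+\mu_N^{2\beta}(1+w^2). \tag{14}
$$

The function $H$ is locally Lipschitz. Wherever it is differentiable, its derivative is that of the minimized expression at fixed $\kappa$. So (8) gives

$$
\dot H+\frac{Q_N}{\kappa}=\frac2\kappa\,(y_N^2+2V_Ny_N)\,y_{N+1}\le CY_N .
$$

The last step uses $V_N\le C\kappa$ and $|y_{N+1}|\le C\kappa$. These bounds reduce the cubic input term to a quadratic one, with no smallness assumption. Since $H\ge0$, averaging yields

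$$
\langle Q_N/\kappa\rangle\le C\langle Y_N\rangle . \tag{15}
$$

### 3.3 Decay of the differences between shells

For $N<n\le N+J$ write

$$
v_{n+1}-v_n=V_{n+1}(z_{n+1}-z_n)+(V_{n+1}-V_n)\,v_n/V_n .
$$

Here $\Pi_n\ge\kappa^3/2$, $V_n\asymp\kappa$ and $v_n\le C_J\kappa$. With Lemma 2(c), it follows that

$$
\sum_{j=1}^Jd_{N+j}\le CQ_N/\kappa+C_J\mu_N^{2\beta}(1+w^2).
$$

Put $D_n=\langle d_n\rangle$. By section 3.1, $D_n$ and $\langle w^2\rangle$ are bounded. Thus (15) gives

$$
\sum_{j=1}^JD_{N+j}\le C_1\sum_{j\ge0}\rho^jD_{N+j}+C_J\min(1,\mu_N)^{2\beta}, \tag{16}
$$

where $C_1$ does not depend on $J$. After enlarging $C_J$, this holds trivially for $\mu_N>c_J$, and hence for all $N\ge0$.

We solve (16) by a weighted form of Widman's hole filling argument [13]. Fix $J\ge8C_1/(1-\rho)$; constants may now depend on it. Choose $q>1$ with $q^J\le2$ and $1-q\rho\ge(1-\rho)/2$. Choose $\sigma\in(0,2\beta]$ with $s^\sigma<q$.

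For a given $l\ge0$, multiply (16) by $\omega_N=q^{-|N-l|}$ and sum over $N\ge0$. Using $q^{-j}\omega_n\le\omega_{n-j}\le q^j\omega_n$, we get

$$
\frac J2\sum_{n\ge J}\omega_nD_n\le\frac J4\sum_{n\ge0}\omega_nD_n+C\mu_l^\sigma .
$$

The terms with $n\ge J$ on the right are absorbed on the left. The others contribute at most $Cq^{-l}$. Since $\omega_l=1$,

$$
D_l\le C\big(q^{-l}+\mu_l^\sigma\big)\qquad(l\ge0). \tag{17}
$$

### 3.4 Identification of the flux

Choose $N$ in the middle of the ISR, with $\mu_N\asymp\nu^{1/2}$, so that $q^{-N}$ is at most a constant times a positive power of $\nu$. The exponent $\theta>0$ may decrease from line to line. By (15), (17) and $\rho s^\sigma<1$,

$$
\langle Y_N\rangle+\langle Q_N/\kappa\rangle\le C\nu^\theta . \tag{18}
$$

In the norm $(\sum_{n\in\mathbb Z}\mu_nx_n^2)^{1/2}$, the sequence $V$ has length $\kappa^{3/2}$. The sequence $v$, extended by zero to $n<0$, has length $\kappa_d^{3/2}$. The triangle inequality gives

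$$
(\kappa_d-\kappa)^2\le\frac{(\kappa_d^{3/2}-\kappa^{3/2})^2}{\kappa}\le\frac{Q_N}{\kappa}+\frac2b\sum_{n=0}^N\mu_nv_n^2+C\kappa\mu_N .
$$

The right side has mean at most $C\nu^\theta$. Both $\langle\kappa^2\rangle$ and $\langle\kappa_d^2\rangle$ are bounded. So Lemma 2(d) and the Cauchy–Schwarz inequality give

$$
\big\langle(V_n(\kappa)-V_n(\kappa_d))^2\big\rangle\le C\nu^\theta\qquad\text{for all }n .
$$

Three ranges of $n$ remain to be checked.

- For $n\le N$, write $y_n=(v_n-v_{N+1})+y_{N+1}+(V_{N+1}-V_n)$. By (14), (17), (18) and Lemma 2(c),
$$
\langle y_n^2\rangle^{1/2}\le\sum_{l=n}^ND_l^{1/2}+C\nu^\theta\le C\big(q^{-n/2}+\nu^\theta\big).
$$
- For $n>N$ with $\mu_n\le1/\nu$, we have $n\le C\log(1/\nu)$. Then (8) and (18) give $\langle y_n^2\rangle\le C\nu^\theta\log(1/\nu)$.
- For $\mu_n>1/\nu$, both $v_n^2$ and $V_n(\kappa_d)^2$ are at most $\epsilon_d/\mu_n\le\nu\epsilon_d$.

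This proves (11).

For the last bound in (12), sum (3) and use $2v_nv_{n+1}\le v_n^2+v_{n+1}^2$:

$$
\frac{d}{dt}\sum_{n=1}^N\tau_nv_n\ge v_0^2-v_N^2-\tfrac12v_{N+1}^2-\sum_{n=1}^N\mu_nv_n .
$$

The left side has mean zero, since $E(T)=O(T)$. By (11) and Lemma 2(c), both $\langle v_N^2\rangle$ and $\langle v_{N+1}^2\rangle$ equal $\langle\kappa_d^2\rangle+O(\nu^\theta)$. Hence $\frac32\langle\kappa_d^2\rangle\ge\langle v_0^2\rangle-C\nu^\theta$. This completes the proof of Theorem 2. ∎

## 4 Form of the universal spectra

### 4.1 Power laws and intermittency

For constant input, (10) and Lemma 2(c) give

$$
\langle|\hat{\mathbf u}(\mathbf k)|^m\rangle=A_j^m(\epsilon/k)^{m/3}\big[1+O\big((k\eta)^{4/3}\big)\big]\qquad(k\eta\le1)
$$

for every $m>0$. Thus $\zeta_m=m/3$ for all orders. At fixed $k$ the correction is $O(Re^{-1})$.

For arbitrary stirring, $v_n$ and $V_n(\kappa_d)$ are close in mean square and have bounded third moments. Interpolation gives, for $0<m<3$ and some $\theta_m>0$,

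$$
\langle|\hat{\mathbf u}(\mathbf k)|^m\rangle=A_j^mk^{-m/3}\Big[\big\langle\epsilon_d^{m/3}\,\Phi_j(k\eta(t))^m\big\rangle+O\big(k^{-\theta_m}+\nu^{\theta_m}\big)\Big].
$$

The stirring enters the small scale moments only through the distribution of $\epsilon_d$. In the ISR, Lemma 2(c) reduces the bracket to

$$
\langle\epsilon_d^{m/3}\rangle+O\big(k^{-\theta_m}+(\nu k^{4/3})^{\theta_m}\big).
$$

Suppose that $\langle v_0^2\rangle$ stays bounded away from zero as $\nu\to0$. Then (12) and Hölder's inequality bound $\langle\epsilon_d^{m/3}\rangle$ above and below for $0<m\le3$. Likewise $\langle v_n^3\rangle$ lies between $\langle v_n^2\rangle^{3/2}$ and $C$. So there is a dissipation anomaly, and $\zeta_m=m/3$ for $0<m\le3$. Our hypothesis gives no control of higher moments, and we make no claim about them under general stirring.

### 4.2 The crossover between ISR and VSR

Falkovich [14] predicted a correction of order $(k/k_p)^{4/3}$, up to a logarithm, from the bottleneck effect. The data of [3] could not decide on this exponent. For our set it can be computed.

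Take $\kappa=1$ and put $G_n=\sum_{i\le n}\mu_i$. For $n\le n_1$, Lemma 2(c) gives $\log\Pi_n=-G_n+O(\mu_n^2)$. Iterating (6) and using $s<2<s^2$, we find

$$
\log V_n=-\frac12\sum_{i\ge0}\big(-\tfrac12\big)^iG_{n+i}+O(2^{n-n_1}).
$$

Here $2^{n-n_1}\asymp(k_n\eta)^{3/2}$ and $G_{n+3}=4^{4/3}G_n$. Summing the series gives, as $x\to0$,

$$
\Phi_j(x)=1-\gamma_jx^{4/3}+O(x^{3/2}),\qquad \gamma_j=\frac{G_j-\frac12G_{j+1}+\frac14G_{j+2}}{2\,(1+4^{4/3}/8)\,\nu k_j^{4/3}} .
$$

The coefficients are $\gamma_0\approx3.60$, $\gamma_1\approx1.72$ and $\gamma_2\approx3.15$. The exponent is therefore exactly $4/3$, with no logarithm. The correction is negative, so for this set the energy pileup reported in [3] does not appear at leading order.

In the VSR, $V_{n+1}\le V_n^2/\mu_{n+1}$. Let $C_0$ be the bound on $V_n$ in Lemma 2(a). Once $\mu_n\ge2C_0$, the ratio $V_n/(2C_0)\le\frac12$ is at least squared at each step. Hence

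$$
\Phi_j(x)\le C\exp(-cx^{3/2}),
$$

which decays faster than the exponential fitted in [3].

## 5 Summary

For cubically symmetric flows on an explicit reduced wave vector set, we have proved the universality that Grossmann and Lohse observed numerically, with no upper limit on $Re$. Under constant energy input, all moments are given exactly by one universal function. They satisfy $\zeta_m=m/3$, with $k_p\asymp Re^{3/4}$ and $c_\epsilon=c_\infty+O(Re^{-1/2})$. Under arbitrary stirring, the same function describes the fluctuating amplitudes once it is evaluated at the instantaneous dissipation rate. It remains open whether such results hold without the symmetry, and whether $\zeta_m=m/3$ persists beyond $m=3$ for bounded stirring.

## References

[1] A. N. Kolmogorov, Dokl. Akad. Nauk SSSR **30**, 301 (1941).

[2] A. N. Kolmogorov, J. Fluid Mech. **13**, 82 (1962).

[3] S. Grossmann and D. Lohse, *Universality in fully developed turbulence*, arXiv:chao-dyn/9312001.

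[4] J. Eggers and S. Grossmann, Phys. Fluids A **3**, 1958 (1991).

[5] S. Grossmann, D. Lohse and A. Reeh, Phys. Rev. Lett. **77**, 5369 (1996).

[6] V. N. Desnyansky and E. A. Novikov, Izv. Akad. Nauk SSSR Fiz. Atmos. Okeana **10**, 127 (1974).

[7] A. Cheskidov, S. Friedlander and N. Pavlović, *An inviscid dyadic model of turbulence: the global attractor*, Discrete Contin. Dyn. Syst. **26**, 781 (2010).

[8] A. Cheskidov and S. Friedlander, *The vanishing viscosity limit for a dyadic model*, Physica D **238**, 783 (2009).

[9] S. Friedlander, N. Glatt-Holtz and V. Vicol, *Inviscid limits for a stochastically forced shell model of turbulent flow*, arXiv:1404.1098.

[10] A. A. Mailybaev, *RG approach to the inviscid limit for shell models of turbulence*, arXiv:2408.04659.

[11] E. Miller, *Finite-time blowup for the Fourier-restricted Euler and hypodissipative Navier–Stokes model equations*, arXiv:2307.03434.

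[12] A. Cheskidov, Trans. Amer. Math. Soc. **360**, 5101 (2008).

[13] K.-O. Widman, Manuscripta Math. **5**, 299 (1971).

[14] G. Falkovich, Phys. Fluids **6**, 1411 (1994).
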